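\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\r{\rho}
\def\f{\varphi}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\Dstar{{\mathcal D}^*}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Three distances must vary]{Three distances must vary in a nonrigid $n$-body motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a solution of the Newtonian $n$-body problem, $n\ge 3$, along which at most two of the mutual distances vary is a relative equilibrium. The positive masses and the dimension of the ambient space are arbitrary. This settles two conjectures of Moeckel. For three bodies, a single constant distance forces the motion to be rigid, and hinged solutions do not exist for any $n\ge3$. The proofs use no computer algebra.
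\end{abstract}

\maketitle

\section{Introduction}
The simplest solutions of the $n$-body problem in $\R^d$ are the {\em relative equilibria}, going back to Euler and Lagrange, along which every mutual distance is constant. Moeckel \cite{MoeN} asked whether some of the distances can stay fixed while the others change, and introduced the following terms.

\begin{definition}
A solution is {\em partially rigid} if it has both a constant and a nonconstant mutual distance. It is {\em hinged} if it has exactly one nonconstant mutual distance.
\end{definition}

He proved that the three- and four-body problems are {\em unhinged}, that is, they have no hinged solutions. The proof for $n=4$ uses Gr\"obner bases. He conjectured that the same is true for $n>4$, and that the three-body problem in $\R^d$ has no partially rigid solutions at all. Later he proved the second conjecture for three equal masses in the plane \cite{MoeP}. Both conjectures are contained in our main result.

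\begin{theorem*}
Let $n\ge3$ and $d\ge1$, and let the masses be positive. If all but at most two of the mutual distances are constant along a solution of the $n$-body problem in $\R^d$, then the solution is a relative equilibrium.
\end{theorem*}

\begin{corollary*}
For all positive masses and all $d$, the three-body problem in $\R^d$ has no partially rigid solutions, and the $n$-body problem in $\R^d$ is unhinged for every $n\ge3$.
\end{corollary*}

As observed in \cite{MoeN}, the circular restricted three-body problem shows that the masses must be assumed positive.

The {\em celestial rigidity number} $\r(n,d)$ of \cite{MoeN} is the least number of constant distances which guarantees a relative equilibrium. The theorem says that
$$\r(3,d)=1,\qquad \r(n,d)\le\binom n2-2.$$
For three bodies this is the complete answer. Moeckel raised the possibility that $\r(n,d)=1$ for every $n$. We do not decide this for any $n\ge4$.

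Hinged solutions are ruled out by a trace identity which involves only the distances and their derivatives. When two distances vary, they either move on an algebraic curve or are algebraically independent. In the first case we continue the solution to the complex zeros and poles of the distances. In the second case we are free to specialize the distances in the algebraic consequences of the equations of motion. The idea of excluding a complex curve by examining leading terms is taken from work on Saari's conjecture and on central configurations \cite{MoeS,MoeSd,HM}; see also \cite{Zhou}. Mitra and Cao \cite{MC}, in their work on Saari's conjecture for four equal masses, likewise divide into cases by the dimension of the algebraic closure of the orbit and look for functions without poles.

\section{The Reduced Equations and their Traces}\label{sec_eq}
We use the reduction of Lagrange and of Albouy and Chenciner \cite{Lag,AC}, as does \cite{MoeN}. Let $X_i(t)\in\R^d$ be a solution on an open interval, with masses $m_i>0$ and total mass $M$. It is real analytic. Primes denote time derivatives, and
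$$r_{ij}=|X_i-X_j|,\qquad s_{ij}=r_{ij}^2,\qquad \f_{ij}=r_{ij}^{-3}.$$
Newton's equations are $X_i''=\sum_{j\ne i}m_j\f_{ij}(X_j-X_i)$.

Give $\Dstar=\{y\in\R^n:\sum y_i=0\}$ the inner product $\langle y,\tilde y\rangle=\sum y_i\tilde y_i/m_i$, and let $e_{ij}=e_i-e_j$. Regard the configuration as the linear map $X:\Dstar\to\R^d$, $Xy=\sum y_iX_i$. Define symmetric operators $N_{ij},P_{ij}$ on $\Dstar$ by
$$N_{ij}y=m_im_j\langle e_{ij},y\rangle e_{ij},\qquad \langle y,P_{ij}y\rangle=-y_iy_j.$$
Then $N_{ij}^2=(m_i+m_j)N_{ij}$ and $\sum_{i<j}N_{ij}=MI$. Also $\tr(N_{ij}P_{kl})$ equals $m_im_j$ if $\{i,j\}=\{k,l\}$ and vanishes otherwise, so $\tr P_{ij}=m_im_j/M$. Put
$$A=\sum_{i<j}\f_{ij}N_{ij},\qquad B=X^TX=\sum_{i<j}s_{ij}P_{ij},$$
and let $C=X^TX'$, $D=X'^TX'$ and $R=C-C^T$. Newton's equations read $X''=-XA$. Hence $B'=C+C^T$, $C'=D-BA$ and $D'=-AC-C^TA$. It follows that
\begin{equation}\label{eq_red}
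2D=B''+AB+BA,\qquad R'=[A,B],\qquad \tr(BD)-\tr(C^2)=\text{const}.
\end{equation}
The last quantity is the squared norm of the angular momentum. Eliminating $D$ gives
$$B'''+A'B+BA'+2(AB'+B'A)+[A,R]=0.$$
If $Z(t)$ is symmetric and commutes with $A(t)$, then $\tr(Z[A,R])=0$, so
\begin{equation}\label{eq_trace}
\tr(ZB''')+2\tr(ZA'B)+4\tr(ZAB')=0.
\end{equation}
The choice $Z=I$ gives the derivative of the Lagrange--Jacobi identity,
\begin{equation}\label{eq_LJ}
\sum_{i<j}m_im_js_{ij}'''=2M\sum_{i<j}m_im_j(1/r_{ij})'.
\end{equation}

We also need equations for the individual distances. For distinct $i,j,k$ let
\begin{align*}
\g_i^{jk}&=(X_j-X_i)\cdot(X_k-X_i)=\tfrac12(s_{ij}+s_{ik}-s_{jk}),\\
\r_{ijk}&=(X_j-X_i)\cdot(X_k'-X_i')-(X_j'-X_i')\cdot(X_k-X_i)=\langle e_{ji},Re_{ki}\rangle.
\end{align*}
The quantity $\r_{ijk}$ is alternating in its three indices.

\begin{proposition}
Let $K_{ij}=s_{ij}'''-2(m_i+m_j)(1/r_{ij})'$. Then
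\begin{multline}\label{eq_edge}
K_{ij}=-2\sum_{k\ne i,j}m_k\Big[\f_{ik}'\g_i^{jk}+2\f_{ik}(\g_i^{jk})'\\
+\f_{jk}'\g_j^{ik}+2\f_{jk}(\g_j^{ik})'-(\f_{ik}-\f_{jk})\r_{ijk}\Big]
\end{multline}
and
\begin{equation}\label{eq_main}
\sum_{i<j}m_im_j\f_{ij}K_{ij}=-2\sum_{i,\{j,k\}}m_im_jm_k\Big[(\f_{ij}\f_{ik})'\g_i^{jk}+4\f_{ij}\f_{ik}(\g_i^{jk})'\Big].
\end{equation}
The last sum runs over all $i$ and all unordered pairs $\{j,k\}$ of other indices.
\end{proposition}
\begin{proof}
With $x=X_i-X_j$ we have $s_{ij}'''=2(x\cdot x'')'+4x'\cdot x''$ and
$$x''=-(m_i+m_j)\f_{ij}x+\sum_{k\ne i,j}m_k\big[\f_{ik}(X_k-X_i)-\f_{jk}(X_k-X_j)\big].$$
Now $x\cdot(X_k-X_i)=-\g_i^{jk}$ and $2x'\cdot(X_k-X_i)=\r_{ijk}-(\g_i^{jk})'$. These formulas, and the same ones with $i,j$ exchanged, give (\ref{eq_edge}). Multiply by $m_im_j\f_{ij}$ and sum. Each $\r_{ijk}$ drops out, because the cyclic sum of $\f_{ij}(\f_{ik}-\f_{jk})$ is zero. What remains is (\ref{eq_main}).
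\end{proof}

Equation (\ref{eq_main}) is the explicit form of (\ref{eq_trace}) for $Z=A$.

\section{The $n$-Body Problem is Unhinged}\label{sec_hinge}
Suppose that $n\ge3$ and that $r=r_{12}$ is the only nonconstant distance. By (\ref{eq_LJ}), $(r^2)'''=2M(1/r)'$. So the left side of (\ref{eq_main}) is
$$-2m_1m_2(M-m_1-m_2)\,r^{-5}r'.$$
On the right side, each product $\f_{ij}\f_{ik}$ is a constant or a constant times $r^{-3}$, and each $\g_i^{jk}$ is an affine function of $r^2$. So the right side is $(c_1r^{-4}+c_2r^{-2}+c_3r)r'$ for some constants $c_i$. On an interval where $r'\ne0$ we get
$$2m_1m_2(M-m_1-m_2)+c_1r+c_2r^3+c_3r^6=0.$$
The constant term is positive. Hence $r$ takes only finitely many values on this interval, which is a contradiction.

\section{Equations for Two Variable Distances}\label{sec_two}
For the rest of the paper we assume that exactly two distances $u,w$ are nonconstant, and we look for a contradiction. After relabeling there are two cases.
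\begin{itemize}
\item The {\em adjacent} case: $u=r_{13}$, $w=r_{23}$. By scaling we assume $r_{12}=1$.
\item The {\em disjoint} case: $u=r_{13}$, $w=r_{24}$. Here $n\ge4$.
\end{itemize}
In both cases a relabeling exchanges $u$ and $w$. Let $\mu_1$ be the product and $\nu_1$ the sum of the two masses at distance $u$, and let $N_1,P_1,K_1$ be the $N_{ij},P_{ij},K_{ij}$ of this pair. The index $2$ refers in the same way to $w$. Put $\a=u^{-3}$ and $\b=w^{-3}$, so that $A=\a N_1+\b N_2+A_0$ with $A_0$ constant. Let
$$J=\mu_1u^2+\mu_2w^2,\qquad U=\frac{\mu_1}u+\frac{\mu_2}w,\qquad V=\frac{(M-\nu_1)\mu_1}u+\frac{(M-\nu_2)\mu_2}w.$$
Then (\ref{eq_LJ}) can be written in either of the forms
\begin{gather}
J''=F,\qquad\text{where } F=2MU+\text{const},\label{eq_J}\\
\mu_1K_1+\mu_2K_2=2V'.\label{eq_a}
\end{gather}
The function $J$ is not constant. Otherwise $J'=U'=0$, which is a linear system for $u',w'$ whose determinant vanishes only when $u=w$. Thus either $u'=w'=0$ on an interval or $u\equiv w$, and in both cases $u$ would be constant. We write $E=\frac12J'^2$, so that $E'=FJ'$.

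Equation (\ref{eq_main}) becomes
\begin{equation}\label{eq_b}
\mu_1\a K_1+\mu_2\b K_2=S,
\end{equation}
where $S$ has the following form. Let $S_0$ denote a linear combination, with constant coefficients, of terms $f'$, $\f f'$ and $\f'f$ with $\f\in\{\a,\b\}$ and $f\in\{1,u^2,w^2\}$. In the adjacent case
\begin{equation}\label{eq_S}
S=m_1m_2m_3\big[(\a\b)'(1-u^2-w^2)-4\a\b(u^2+w^2)'\big]+S_0.
\end{equation}
In the disjoint case $S=S_0$, and the combinations $(\f,f)=(\a,w^2)$ and $(\b,u^2)$ do not occur, since no triangle has both $u$ and $w$ as sides. From (\ref{eq_a}) and (\ref{eq_b}),
\begin{equation}\label{eq_K}
\mu_1(\a-\b)K_1=S-2\b V',\qquad \mu_2(\a-\b)K_2=2\a V'-S.
\end{equation}

In the adjacent case we put
$$\r=\r_{123},\qquad \xi=(X_1-X_2)\cdot(X_3-X_1)=\tfrac12(w^2-u^2-1).$$
Since $K_{12}=0$, equation (\ref{eq_edge}) gives
\begin{equation}\label{eq_rho}
(\a-\b)\r=-\a'\xi-2\a\xi'+\b'(1+\xi)+2\b\xi'+\sum_{k\ge4}c_k\r_{12k}
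\end{equation}
with constants $c_k$. Also $\r'=x''\cdot q-x\cdot q''$, where $x=X_1-X_2$ and $q=X_3-X_1$. Newton's equations then give
\begin{equation}\label{eq_rhodot}
\r'=\a(\nu_1\xi+m_3u^2)+\b\big(\nu_2(1+\xi)-m_3w^2\big)+h,
\end{equation}
where $h$ is an affine function of $u^2,w^2$. For $n=3$ we have $h=-(m_1+m_2)\xi-m_2$.

\section{Motions Along an Algebraic Curve}\label{sec_curve}
In this section we suppose that $u(t),w(t)$ satisfy a nontrivial polynomial relation. Being analytic, they satisfy an irreducible one. Let $\Gamma$ be the compact Riemann surface of this curve. Then $u,w,J$ are nonconstant meromorphic functions on $\Gamma$.

Near a general point of the orbit, $J'$, $E$ and the $\r_{ijk}$ are germs of holomorphic functions on $\Gamma$. They satisfy
$$dE=F\,dJ,\qquad J'^2=2E,\qquad d\r_{ijk}=\r_{ijk}'\,dJ/J'.$$
Here $F$ and $\r_{ijk}'=\langle e_{ji},[A,B]e_{ki}\rangle$ are Laurent polynomials in $u,w$. So the germs continue analytically along any path which avoids the zeros and poles of $u,w,dJ$ and the isolated zeros of the continuation of $E$. Equations (\ref{eq_trace})--(\ref{eq_rhodot}) persist, with the prime meaning $J'\,d/dJ$.

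Let $z$ be a local coordinate centered at any point of $\Gamma$, and continue the germs to a ray $z\to0$. All estimates refer to this limit. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f=O(g)$ and $g=O(f)$. Put $\partial=z\,d/dz$ and $\theta=z'/z$. Then
\begin{equation}\label{eq_theta}
f'=\theta\,\partial f,\qquad \partial E=F\,\partial J,\qquad \theta^2=2E/(\partial J)^2.
\end{equation}
Along the ray, $E$ is a Laurent series plus a constant multiple of $\log z$, and it is not identically zero. In particular it has no zeros near $z=0$ on the ray, and
$$\theta^2\sim cz^k(\log z)^\epsilon,\qquad \partial^j(\theta^2)=(k^j+o(1))\theta^2\quad(j\ge1)$$
for some $k$, some $c\ne0$ and $\epsilon\in\{0,1\}$. Consequently a meromorphic function $f$ of order $\ell$ satisfies
\begin{equation}\label{eq_der}
f'=(\ell+o(1))\theta f,\qquad f'''=\big(\ell(\ell+\tfrac k2)(\ell+k)+o(1)\big)\theta^3f.
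\end{equation}

We will integrate such estimates by the following elementary rules. Let $H\sim cz^j(\log z)^e$ with $c\ne 0$ and $e>-1$. If $j<0$, then $\partial g\sim H$ implies $g\sim H/j$, and $\partial g=O(H)$ implies $g=O(H)$. For any $j$, $\partial g=O(H)$ implies $g=O(1+|H\log z|)$.

The next four lemmas also hold with $u$ and $w$ exchanged.

\begin{lemma}\label{lem_pole}
Suppose $n=3$ or we are in the disjoint case. Then there is no point of $\Gamma$ where $u$ has a pole and $w$ is finite and nonzero.
\end{lemma}
\begin{proof}
At such a point $F$ is bounded and $\partial J\asymp u^2$. By (\ref{eq_theta}), $E=O(u^2)$ and $\theta=O(1/u)$. So the left side of (\ref{eq_main}) is $O(\theta)$.

All the $\f_{ij}$ have finite limits, so $(\f_{ij}\f_{ik})'\g_i^{jk}=o(\theta u^2)$. The derivative $(u^2)'$ enters the remaining terms only through the triangles $\{1,3,k\}$. The terms belonging to the vertices $1$ and $3$ contain the factor $\a$, which tends to $0$. Hence the right side of (\ref{eq_main}) is
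$$\Big(4m_1m_3\sum_{k\ne1,3}m_k\f_{1k}\f_{3k}+o(1)\Big)(u^2)'.$$
The sum equals $m_2\b$ if $n=3$ and is a positive constant in the disjoint case. So the right side is $\asymp\theta u^2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem_zeropole}
A zero of $u$ is not a pole of $w$.
\end{lemma}
\begin{proof}
Otherwise $F\asymp1/u$ and $\partial J\asymp w^2$. So $E\asymp w^2/u$ and
$$\theta^2\asymp u^{-1}w^{-2}=o(\a).$$

Consider the adjacent case. Every $\r_{ijk}'$ is $O(\a w^2)$, and $\r'\sim\frac12\nu_1\a w^2$ by (\ref{eq_rhodot}). Integrating, we get $\r_{ijk}=O(\a w^2/\theta)$ and $\r\asymp\a w^2/\theta$. The left side of (\ref{eq_rho}) is then $\asymp\a^2w^2/\theta$. The right side is $O(\a\theta w^2)+O(\a w^2/\theta)$, which is of smaller order. This is a contradiction.

Consider the disjoint case. We have $(u^2)'''=O(\theta^3u^2)=o(\theta/u)$. So $K_1\asymp\theta/u$, and $K_2=O(\theta/u)$ by (\ref{eq_a}). Since $S=O(\theta\a)+O(\theta w^2)$, equation (\ref{eq_b}) gives $u^{-4}=O(w^2)$. Therefore $\theta\to0$.

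We now use (\ref{eq_trace}) with $Z=A^{-1}$. The constant distances form a connected graph on the $n$ bodies, so $A_0$ is positive definite. Write $N_1=vv^T$ with $v$ real, and let $A_1=A_0+\b N_2$, which tends to $A_0$. The formula
$$A^{-1}=A_1^{-1}-\frac{\a A_1^{-1}vv^TA_1^{-1}}{1+\a\,v^TA_1^{-1}v}$$
shows that $A^{-1}$ is bounded and that $A^{-1}v=O(1/\a)$. Also $Bv$ is bounded, because $P_2v=0$. It follows that $\tr(A^{-1}A'B)=O(\theta)$ and $\tr(A^{-1}B''')=O(\theta^3w^2)$. Neither term can balance $4\tr B'=4J'/M\asymp\theta w^2$.
\end{proof}

\begin{lemma}\label{lem_zerozero}
In the adjacent case, $u$ and $w$ have no common zero.
\end{lemma}
\begin{proof}
At a common zero we may assume $u=O(w)$, so that $\b=O(\a)$. By (\ref{eq_S}), $S-2\b V'\asymp\theta\a\b$. Since $K_1=O(\theta^3u^2)+O(\theta/u)$, the first equation of (\ref{eq_K}) gives
\begin{equation}\label{eq_beta}
\b=O(\theta^2u^2)+O(1/u).
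\end{equation}
If $u\asymp w$, this yields $u^{-5}=O(\theta^2)$. If $u=o(w)$, then $F\asymp1/u$ and $\partial J\asymp w^2$, and (\ref{eq_theta}) together with $\partial E=O(E)$ yields $u^{-1}w^{-2}=O(\theta^2)$. In both cases $\theta$ grows at least like a negative power of $|z|$.

Since $\r_{ijk}'=O(\a)$, we have
\begin{equation}\label{eq_rhobound}
\r_{ijk}=O\big(1+|\a\theta^{-1}\log z|\big)=o(\a\theta).
\end{equation}
Also $\xi\to-\frac12$ and $\xi'=o(\theta)$. So (\ref{eq_rho}) becomes
\begin{equation}\label{eq_rho00}
(\a-\b)\r=\tfrac12(\a+\b)'+o(\a\theta).
\end{equation}

Suppose $w\sim\lambda u$ with $\lambda\ne0$. Then $\partial E=O(u)$, so $E$ is bounded. From $u^{-5}=O(\theta^2)$ and (\ref{eq_theta}) we get $\partial J=o(u^2)$, that is, $\mu_1+\mu_2\lambda^2=0$. Thus $\lambda$ is purely imaginary and $\a\pm\b\asymp\a$. Now (\ref{eq_rho00}) gives $\r\asymp\theta$, whereas the first bound in (\ref{eq_rhobound}) gives $\r=o(\theta)$.

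Suppose instead that $u=o(w)$. Again (\ref{eq_rho00}) gives $\r\asymp\theta$. By (\ref{eq_rhodot}), $\partial\r\sim-\nu_1\a/(2\theta)$. Since $\r$ grows like a power, the integration rules imply $\r\asymp\a/\theta$. Hence $\theta^2\asymp\a$, and (\ref{eq_beta}) becomes $w^{-3}=O(1/u)$. So $\partial E\asymp w^2/u$ has a pole. Then $E\asymp w^2/u$ and $\theta^2\asymp u^{-1}w^{-2}=o(\a)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem_rate}
At a zero of $u$ where $u=O(w)$, we have $\a=O(\theta^2)$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem_zeropole} and \ref{lem_zerozero}, $w$ is bounded, and in the adjacent case so is $\b$. Hence $S=O(\a\theta)$.

If the assertion fails, then $\theta^2=o(\a)$ and $(u^2)'''=o(\theta/u)$. So $K_1\sim-2\nu_1(1/u)'$, and $K_2=O(\theta/u)$ by (\ref{eq_a}). Equation (\ref{eq_b}) now forces $\b\asymp\a$, say $w\sim\lambda u$. Then $(w^2)'''=o(\theta/u)$ as well. The leading terms of $J'''=2MU'$ and of (\ref{eq_b}) give
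$$\mu_1+\mu_2\lambda^{-1}=0,\qquad \mu_1\nu_1+\mu_2\nu_2\lambda^{-4}=0.$$
The first equation makes $\lambda$ real, and then the second is impossible.
\end{proof}

\section{The Three-Body Problem has no Partially Rigid Motions}\label{sec_three}
Let $n=3$. We are in the adjacent case, and the last sum in (\ref{eq_rho}) is absent. The argument has three steps.
\begin{enumerate}
\item If $u,w$ lie on an algebraic curve, then $\xi=O(u^2)$ at each zero of $u$.
\item This confines the curve to a one-parameter family, whose members are excluded at infinity.
\item If $u,w$ are algebraically independent, we find three polynomial equations for the velocities which are incompatible at $u=0$.
\end{enumerate}

\subsection*{Step 1}
At a zero of $u$ on $\Gamma$, the value of $w$ is finite and nonzero by Lemmas \ref{lem_zeropole} and \ref{lem_zerozero}. Allowing fractional exponents, we take $z=u$, so that $\theta=u'/u$. By (\ref{eq_K}), $K_1=O(\theta)$. With (\ref{eq_der}) this says
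$$\big((4+k)(2+k)+o(1)\big)\theta^2=(-2\nu_1+o(1))\a.$$
By Lemma \ref{lem_rate}, either $\theta^2\asymp\a$, or else $\a=o(\theta^2)$ and $(4+k)(2+k)=0$ with $k\le-3$. So there are two possibilities:
$$k=-3\ \text{ and }\ \theta^2\sim2\nu_1\a,\qquad\text{or}\qquad k=-4.$$
Both $(u^2)'''$ and $J'''=2MU'$ are $O(\theta/u)$, so $\xi'''=O(\theta/u)$.

Suppose that $\xi$ has order $j$ with $0\le j<2$. Then $\theta/u=o(\theta^3\xi)$, so (\ref{eq_der}) gives $j(j+\frac k2)(j+k)=0$. Thus $j=0$, or else $j=\frac32$ and $k=-3$. Equations (\ref{eq_rho}) and (\ref{eq_rhodot}) become
\begin{equation}\label{eq_step1}
\r=(3-2j+o(1))\theta\xi,\qquad \partial\r\sim\nu_1\a\xi/\theta.
\end{equation}
We integrate the second relation in each case.
\begin{itemize}
\item If $j=0$ and $k=-4$, we get $\r=O(\a/\theta)=o(\theta\xi)$.
\item If $j=0$ and $k=-3$, then $\partial\r\sim\frac12\theta\xi$, which has order $-\frac32$. So $\r\sim-\frac13\theta\xi$.
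\item If $j=\frac32$ and $k=-3$, then $\theta\xi$ has a finite nonzero limit and $\partial\r\sim\frac12\theta\xi$. So $\r$ is unbounded.
\end{itemize}
Each conclusion contradicts the first relation in (\ref{eq_step1}). Hence $\xi=O(u^2)$, that is, $w^2-1=O(u^2)$. By symmetry, $u^2-1=O(w^2)$ at every zero of $w$.

\subsection*{Step 2}
The function
$$G=\frac{u^2+w^2-1}{u^2w^2}=\frac1{u^2}+\frac1{w^2}-\frac1{u^2w^2}$$
can have poles only at zeros of $u$ or $w$. By step 1 it has none, so it is constant on $\Gamma$. Consider a pole of $u$. There $w$ is not zero, by Lemma \ref{lem_zeropole}, and it is not finite and nonzero, by Lemma \ref{lem_pole}. So $w$ has a pole too, and $G=0$.

Thus $u^2+w^2=1$ and $\xi=-u^2$. Since $J=(\mu_1-\mu_2)u^2+\mu_2$ is not constant, we have $\partial J\asymp u^2$ at the pole. As $F$ is bounded, (\ref{eq_theta}) gives $\theta=O(1/u)$. Since $w/u\to\pm\sqrt{-1}$, we have $\a-\b\asymp\a\asymp\b$, and (\ref{eq_rho}) gives $\r=O(\theta u^2)$. But (\ref{eq_rhodot}) gives $\r'\sim(m_1+m_2)u^2$, so $\r\asymp u^2/\theta$. These estimates are incompatible. Hence $u,w$ do not lie on an algebraic curve.

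\subsection*{Step 3}
Now let $u,w$ be algebraically independent. By symmetry we may assume $m_2\le m_1$. Put
$$a=u'/u,\qquad b=\xi'/\xi,\qquad \psi=\nu_1u^{-3}.$$
Let $\cO$ be the ring of rational functions of $u,w$ whose denominators are not divisible by $u$. We represent functions of time by weighted homogeneous polynomials in $\cO[a,b,\psi]$, where $a,b,\psi$ are treated as indeterminates of weights $1,1,2$. The sign $\equiv$ means that the representing polynomials agree modulo $u$. Since $u^{-2}=u\psi/\nu_1$, each element of $u^{-2}\cO$ is represented by a polynomial of weight $2$ which is $\equiv0$.

We have $u'=ua$ and $ww'=u^2a+\xi b$. So the derivative of an element of $\cO$ has weight $1$, and the derivative of an element of $u\cO$ is $\equiv0$. Equations (\ref{eq_rho}) and (\ref{eq_rhodot}) give
$$\r\equiv\xi(3a-2b),\qquad \r'\equiv\xi\psi,$$
and (\ref{eq_J}) reads
$$2\mu_2\xi(b'+b^2)+2(\mu_1+\mu_2)u^2(a'+2a^2)=F\equiv0.$$
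After differentiating the exact expression for $\r$, we have two linear equations for $a',b'$ whose determinant is a unit of $\cO$. Thus $a',b'$ are represented by polynomials of weight $2$, and
\begin{equation}\label{eq_limit}
a'\equiv\tfrac13\psi-ab,\qquad b'\equiv-b^2,\qquad \psi'=-3a\psi.
\end{equation}
Time differentiation is therefore represented by a derivation of $\cO[a,b,\psi]$ which raises weights by one and preserves congruences.

By (\ref{eq_K}), $K_1$ is represented by a polynomial of weight $1$. So $u^{-2}K_1$ is represented by a polynomial of weight $3$ which is $\equiv0$. On the other hand, the definition of $K_1$ gives $u^{-2}K_1=2(a''+6aa'+4a^3+a\psi)$. Comparing the two expressions and using (\ref{eq_limit}), we obtain a polynomial $Q$ of weight $3$ which vanishes along the solution, with
\begin{equation}\label{eq_Q}
Q\equiv2a(2a-b)(a-b)+\psi(2a-\tfrac13b).
\end{equation}
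Its derivative also vanishes along the solution, and (\ref{eq_limit}) gives
\begin{equation}\label{eq_Qdot}
Q'+3bQ\equiv\psi\big(\tfrac23\psi-a(2a-b)\big).
\end{equation}

The third equation comes from the angular momentum. We have $(u^2)''\equiv0$ and $\xi''\equiv0$, so $B''\equiv0$. The entries of $AB$ lie in $\cO\psi$. By (\ref{eq_red}) there is therefore a polynomial $L$ of weight $2$ which vanishes along the solution and agrees with $\tr(C^2)$ modulo $u$ and $\psi$. In the basis $e_{12},e_{31}$, the inner product and the bilinear form of $C$ have the matrices
\begin{gather*}
g=\begin{bmatrix}m_1^{-1}+m_2^{-1}&-m_1^{-1}\\-m_1^{-1}&m_1^{-1}+m_3^{-1}\end{bmatrix},\\
\hat C=\begin{bmatrix}0&\frac12(\xi'-\r)\\ \frac12(\xi'+\r)&uu'\end{bmatrix}
\equiv\frac\xi2\begin{bmatrix}0&y\\x&0\end{bmatrix},
\end{gather*}
where $x=3a-b$ and $y=3(b-a)$. Since $\tr(C^2)=\tr\big((g^{-1}\hat C)^2\big)$, the polynomial $L$ is, modulo $u$ and $\psi$, a nonzero constant times
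\begin{equation}\label{eq_L}
\xi^2\big(\kappa(x^2+y^2)+2xy\big),\qquad \kappa=\frac{m_2m_3}{(m_1+m_2)(m_1+m_3)}.
\end{equation}
Our assumption $m_2\le m_1$ gives $0<\kappa<\frac12$.

Consider the Zariski open set of points $(u,w)\in\C^2$ where the coefficients of $Q,Q',L$ are regular. These polynomials are weighted homogeneous. So, by the main theorem of elimination theory, the points where they have a common zero $(a,b,\psi)\ne(0,0,0)$ form a Zariski closed subset. It contains $(u(t),w(t))$ for all but isolated values of $t$, and these points are Zariski dense. Hence a nontrivial common zero exists at every point of the open set. In particular one exists at a general point $(0,w_0)$, where $\xi\ne0$ and our congruences become equalities.

If $\psi\ne0$ at this zero, then (\ref{eq_Qdot}) gives $\psi=\frac32a(2a-b)$. Substituting in (\ref{eq_Q}) gives $\frac52a(2a-b)^2=0$, which contradicts $\psi\ne0$. So $\psi=0$. Then (\ref{eq_Q}) shows that $a\in\{0,\frac12b,b\}$, and hence $b\ne0$. In these three cases $\kappa(x^2+y^2)+2xy$ equals
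$$(10\kappa-6)b^2,\qquad \tfrac12(5\kappa+3)b^2,\qquad 4\kappa b^2$$
respectively. None of these is zero, so $L\ne0$ by (\ref{eq_L}). This contradiction, together with Section~\ref{sec_hinge}, proves the theorem for $n=3$.

\section{Four or More Bodies Need Three Variable Distances}\label{sec_four}
Let $n\ge4$. The additional constant distances now keep a positive combination of $1/u$ and $1/w$ from changing quickly. Again there are three steps. The first excludes algebraic curves. The second derives a first order relation for algebraically independent $u,w$, and the third shows that this relation is impossible.

\subsection*{Step 1}
Let $\Sigma=\{1,2,3\}$ and $T=\{4\}$ in the adjacent case, and let $\Sigma=\{1,3\}$ and $T=\{2,4\}$ in the disjoint case. For $i\in\Sigma$ and $j\in T$ we have $K_{ij}=0$. Multiply (\ref{eq_edge}) by $m_im_j$ and sum over these pairs.

If $r_{ik}$ is variable, then $i,k$ belong to the same one of the two sets. For $j$ in the other set we have $\g_i^{jk}+\g_k^{ji}=s_{ik}$ and $\r_{ijk}+\r_{kji}=0$. So, for each such $j$, the terms containing $\f_{ik}$ add up to
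$$-2m_im_jm_k(\f_{ik}'s_{ik}+2\f_{ik}s_{ik}')=2m_im_jm_k(1/r_{ik})'.$$
All other terms have constant coefficients. Thus there is a function
\begin{equation}\label{eq_W}
W=c_1/u+c_2/w,\qquad c_1,c_2>0,
\end{equation}
such that $W'$ is a linear combination of $(u^2)'$, $(w^2)'$ and the $\r_{ijk}$ with constant coefficients.

Suppose that $u,w$ lie on an algebraic curve and that $W$ has a pole on $\Gamma$. We may assume that the pole is a zero of $u$ with $u=O(w)$. By Lemmas \ref{lem_zeropole} and \ref{lem_rate}, $w$ is bounded and $\r_{ijk}'=O(\a)=O(\theta^2)$. So $\partial\r_{ijk}=O(\theta)$, and since $\theta$ grows like a power, $\r_{ijk}=O(\theta)$. Then $W'=O(\theta)$. This means that $\partial W$ is bounded, which is impossible at a pole.

Therefore $W$ is constant on $\Gamma$. The constant is positive, as one sees on the real orbit. So every zero of $u$ is a zero of $w$, and at every pole of $u$ the value of $w$ is finite and nonzero. The first statement contradicts Lemma \ref{lem_zerozero} in the adjacent case. The second contradicts Lemma \ref{lem_pole} in the disjoint case.

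\subsection*{Step 2}
Now let $u,w$ be algebraically independent, so that $\C(u,w)$ is a field of meromorphic functions of time. The {\em leading form} of a nonzero rational function is the quotient of the lowest homogeneous parts of its numerator and denominator. Its degree is the {\em order} of the function. Let $O_k$ denote any rational function, or matrix of rational functions, of order at least $k$. Let $\cL_k$ be the set of functions of time of the form $O_k\,u'/u+O_k\,w'/w$. Note that $\a-\b$ has order $-3$.

Let $H_1\subset\Dstar$ be the plane spanned by the images of $N_1,N_2$. Let $H_0$ be its orthogonal complement, which is nonzero since $n\ge4$. The operator $\a N_1+\b N_2$ vanishes on $H_0$. On $H_1$ it is invertible, and its inverse is homogeneous of degree $3$. In blocks with respect to $H_1\oplus H_0$ we therefore have
$$(I+uA)^{-1}=\begin{bmatrix}O_2&O_3\\O_3&I+O_1\end{bmatrix},\qquad
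Z:=(I+uA)^{-2}=\begin{bmatrix}O_4&O_3\\O_3&I+O_1\end{bmatrix}.$$
So $ZN_i=O_3$ and $ZA=O_0$, and the entries of $ZA'$ lie in $\cL_0$. By (\ref{eq_trace}),
\begin{equation}\label{eq_Z}
\tr(ZP_1)(u^2)'''+\tr(ZP_2)(w^2)'''\in\cL_0.
\end{equation}

Consider the adjacent case. By (\ref{eq_S}) and (\ref{eq_K}), both $(u^2)'''$ and $(w^2)'''$ lie in $\cL_{-3}$, and
\begin{equation}\label{eq_wadj}
(w^2)'''+\frac{m_1(\a\b)'}{\a-\b}\in\cL_{-1}.
\end{equation}
On $H_0$ the three linear forms $y_1/m_1$, $y_2/m_2$, $y_3/m_3$ coincide with a single nonzero form $\eta$. So the quadratic form of $P_i$ restricts to $-\mu_i\eta^2$ on $H_0$. It follows that $\tr(ZP_i)=-\mu_i\zeta+O_3$, where $\zeta$ has order exactly $0$ and does not depend on $i$. Now (\ref{eq_Z}) gives $J'''\in\cL_0$, that is, $U'\in\cL_0$.

Consider the disjoint case. Here $S\in\cL_{-3}$, so (\ref{eq_K}) shows that $(u^2)'''$ and $(w^2)'''$ lie in $\cL_{-1}$. The orthogonal projection onto $H_0$ is $I-N_1/\nu_1-N_2/\nu_2$. Hence $\tr(ZP_i)=\mu_i/M-\mu_i/\nu_i+O_1$. Together with $J'''=2MU'$, relation (\ref{eq_Z}) gives
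$$\mu_1K_1/\nu_1+\mu_2K_2/\nu_2\in\cL_0.$$
Combining this with (\ref{eq_b}), we find $K_1,K_2\in\cL_0$, because $\nu_1\a-\nu_2\b$ has order $-3$. Thus
\begin{equation}\label{eq_wdis}
(w^2)'''-2\nu_2(1/w)'\in\cL_0,
\end{equation}
and $V'\in\cL_0$ by (\ref{eq_a}).

In both cases, then, $W'\in\cL_0$ for some function $W$ of the form (\ref{eq_W}). From now on $W=U$ in the adjacent case and $W=V$ in the disjoint case.

\subsection*{Step 3}
The two equations
$$\Big(\frac{c_1}u+O_0\Big)\frac{u'}u+\Big(\frac{c_2}w+O_0\Big)\frac{w'}w=0,\qquad
2\mu_1u^2\,\frac{u'}u+2\mu_2w^2\,\frac{w'}w=J'$$
have a determinant of order exactly $1$. Solving them, we obtain a derivation $\delta$ of $\C(u,w)$ such that $f'=(\delta f)J'$ for all $f\in\C(u,w)$. It lowers orders by at most $2$, and every element of $\cL_k$ has the form $O_{k-2}J'$. The leading part of $\delta$ is the homogeneous derivation $\bar\delta$ of degree $-2$ defined by $\bar\delta J=1$ and $\bar\delta W=0$. In other words, $\bar\delta$ is $d/dJ$ along the level curves of $W$.

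We will test identities between homogeneous rational functions on the level curve $W=1$, letting $u\to\infty$. A nonzero homogeneous function does not vanish identically on this curve. Here $w=c_2+c_1c_2u^{-1}+\cdots$ and $J\sim\mu_1u^2$. So $U$ is bounded and, for $j\ge1$,
\begin{equation}\label{eq_test}
\begin{gathered}
\bar\delta^j(w^2)\asymp u^{-1-2j},\qquad \bar\delta(1/w)\asymp u^{-3},\\
\bar\delta U=O(u^{-3}),\qquad \frac{\bar\delta(\a\b)}{\a-\b}\asymp u^{-5}.
\end{gathered}
\end{equation}
In particular $\bar\delta^3(w^2)$ and $\bar\delta(\a\b)$ are nonzero. Hence $\delta^3(w^2)$ has order exactly $-4$, and $\delta(\a\b)/(\a-\b)$ has order exactly $-5$.

From $J'^2=2E$ and $J''=F$ we get
\begin{equation}\label{eq_wE}
(w^2)'''/J'=2E\,\delta^3(w^2)+3F\,\delta^2(w^2)+\delta F\,\delta(w^2).
\end{equation}
The last two terms are $O_{-3}$. The left side belongs to $\C(u,w)$, by (\ref{eq_wadj}) or (\ref{eq_wdis}). Therefore $E\in\C(u,w)$. Moreover $\delta E=F$, which has order $-1$ and leading form $2MU$.

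In the adjacent case, (\ref{eq_wadj}) and (\ref{eq_wE}) show that $E$ has order $-1$ and that its leading form $\bar E$ satisfies
$$2\bar E\,\bar\delta^3(w^2)=-m_1\,\bar\delta(\a\b)/(\a-\b).$$
By (\ref{eq_test}), $\bar E\asymp u^2$ on the level curve. But $\delta E=F$ has no part of degree $-3$, so $\bar\delta\bar E=0$. Thus $\bar E$ is constant on the level curve, a contradiction.

In the disjoint case, (\ref{eq_wdis}) and (\ref{eq_wE}) show that $E$ has order at least $1$. Since $\delta E=F$, the order is exactly $1$, and the leading form satisfies $\bar\delta\bar E=2MU$. Hence $\bar E=O(u^2)$ on the level curve. The terms of degree $-3$ in (\ref{eq_wE}) give
$$2\nu_2\,\bar\delta(1/w)=2\bar E\,\bar\delta^3(w^2)+6MU\,\bar\delta^2(w^2)+2M\,\bar\delta U\,\bar\delta(w^2).$$
By (\ref{eq_test}), the left side is $\asymp u^{-3}$ and the right side is $O(u^{-5})$. This is again a contradiction.

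So no solution with $n\ge4$ has exactly two nonconstant distances. Section~\ref{sec_three} gave the same conclusion for $n=3$, and Section~\ref{sec_hinge} excluded a single nonconstant distance. The theorem is proved.

\end{document}
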